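# The speed of once-reinforced random walk on a regular tree: an exact formula and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be the speed of once edge-reinforced random walk with reinforcement $\delta$ on the $b$-ary tree. We give an exact formula for $v$. For every $\delta>1$, it improves both the lower bound of Collevecchio and Schmitz and the upper bound of Durrett, Kesten and Limic. We then prove that
$$v\sim C_b\,\delta^{-1/6}\exp\big(-c_b\delta-d_b\delta^{1/3}\big)\qquad(\delta\to\infty),$$
and identify the three constants.

## 1. Introduction

Fix an integer $b\ge2$ and a real $\delta\ge1$. Take the $b$-ary tree with root $\rho$, and give $\rho$ an extra parent $\bar\rho$. An edge has weight $1$ until it is first crossed and weight $\delta$ afterwards. The edge $\{\bar\rho,\rho\}$ has weight $\delta$ from the start. The walk $X$ starts at $\rho$ and chooses an incident edge with probability proportional to its weight. Write $|u|$ for the level of $u$, and let
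$$\gamma=\mathbb P(X\text{ never visits }\bar\rho).$$

### Previous results

Durrett, Kesten and Limic [DKL] proved that the walk is transient and that $|X_n|/n\to v$ almost surely, for a constant $v>0$. We use these two facts. They also proved
$$v\le \frac b{b+\delta}. \tag{1}$$
For $\delta>1$, Collevecchio and Schmitz [CS] proved
$$v\ge\gamma_0^2\,\frac b{b+\delta}, \tag{2}$$
where $\gamma_0\in(0,\gamma]$ is the survival probability of an auxiliary branching process. They also note that $v\ge(b-\delta)/(b+\delta)$.

To my knowledge these are the best bounds available. Later work proves monotonicity of the speed for large degree or bias and small reinforcement [CHK], or treats other graphs [CKS, CT, BP].

The gap between (1) and (2) is exponential. The ruin formula in [CS] and a union bound give $\gamma\le b^n\prod_{j=1}^n j/(j+\delta)$. Taking $n=\lfloor\delta/(b-1)\rfloor$ shows that the right side of (2) is at most $(1-1/b)^{2\delta+o(\delta)}$, while the right side of (1) has order $1/\delta$.

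### New results

**Theorem 1.** For all $b\ge2$ and $\delta\ge1$,
$$\frac{b\gamma}{b\gamma+2\delta}\ \le\ v\ \le\ \frac{b-1}{b-1+2\delta}.$$

Both bounds are equalities at $\delta=1$. The upper bound is strictly smaller than (1). The lower bound is strictly larger than (2), even with $\gamma_0$ in place of $\gamma$, because $\gamma\le b/(b+\delta)$ implies $\gamma(b\gamma+2\delta)<b+\delta$. It also contains the bound $(b-\delta)/(b+\delta)$, since comparison with a biased walk gives $\gamma\ge1-\delta/b$.

The main result determines the speed up to a factor $1+o(1)$. Let $\theta$ be the unique positive solution of
$$\log\frac{1+\theta}{b}=\frac{\theta}{2(1+\theta)},\qquad\text{and put}\quad p=\frac1{1+\theta}.$$
Let $-A=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$. Set
$$c_b=p-\log(1-p)+\log\Big(1-\frac1b\Big),\qquad d_b=A\Big(\frac{p(2-p)}2\Big)^{1/3}.$$

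**Theorem 2.** For every $b\ge2$, as $\delta\to\infty$,
$$v=(C_b+o(1))\;\delta^{-1/6}\exp\big(-c_b\delta-d_b\delta^{1/3}\big).$$
The constant $C_b\in(0,\infty)$ is given in (21) in terms of a travelling wave.

For example, $c_2\approx0.1228$ and $d_2\approx1.561$. On the binary tree, (1) and (2) placed $v$ at best between $e^{-1.386\,\delta}$ and $2/\delta$.

We will use
$$b-1<\theta<2(b-1),\qquad c_b>0. \tag{3}$$
The difference of the two sides of the equation for $\theta$ is increasing. It is negative at $b-1$, and positive at $2(b-1)$ because $\log x>1-1/x$ for $x>1$. Since $1/b=pe^{(1-p)/2}$, the inequality $c_b>0$ is equivalent to $1+(e^p-1)/p>e^{(1+p)/2}$. This follows from $(e^p-1)/p\ge e^{p/2}$ and $1+e^{-p/2}>1+e^{-1/4}>e^{1/2}$.

This paper does not address the random-environment results of [CS], or monotonicity of $v$ in $\delta$.

### Method and credits

We express $1/v$ through a positive eigenfunction $h$ of a one-dimensional kernel (Proposition 6). For large $\delta$ we compare $h$ with an explicit contour integral.

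We use Rubin's clocks [D] and their restrictions to subtrees, as in [CS]. Describing local times by a Markov chain is the Ray–Knight method; see [T], and [BS] for trees. Airy corrections of this kind are known for inhomogeneous branching Brownian motion [MZ]. Besides [DKL] and textbook facts, the proofs use one result from [KPB] and one from [ABM], both stated where needed.

## 2. An exact formula for the speed

Throughout, $\mathcal E$ is a standard exponential variable. Integrals of functions of $x\ge0$ are over $[0,\infty)$ with Lebesgue measure unless indicated otherwise.

### Clocks

Attach two point processes on $(0,\infty)$ to each vertex $u\ne\bar\rho$, all independent:

- $\mathcal D_u$ is a Poisson process of rate one.
- $\mathcal U_u$ has independent exponential gaps, the first with mean $\delta$ and the others with mean $1$.

The walk jumps from $u$ to its parent when its local time at $u$ reaches a point of $\mathcal D_u$. It jumps from the parent to $u$ when its local time at the parent reaches a point of $\mathcal U_u$. By lack of memory, the jump chain has the law of $X$. Let $L_u$ be the total time spent at $u$.

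Now start a walk at $u$ and confine it to the subtree of $u$, using the same clocks. Let $M_u$ be the total time this walk spends at $u$. It is finite by transience. Define
$$\Phi_u(x)=\text{the }\big(1+\#(\mathcal D_u\cap[0,x])\big)\text{-th point of }\mathcal U_u,\qquad S_u=\Phi_u(M_u).$$
When the walk is at $u$ with local time $x$, its local time at the parent is $\Phi_u(x)$. If the local time at the parent reaches $S_u$, the walk enters the subtree of $u$ forever. All earlier excursions into that subtree are finite. Hence $M_u$ is the minimum of $S_{u'}$ over the children $u'$ of $u$.

For generic copies, with independent ingredients on each right side,
$$S\overset d=\Phi(M),\qquad M\overset d=\min(S_1,\dots,S_b),\qquad \Phi(x)=\delta\mathcal E+Q(x). \tag{4}$$
Here $Q(x)$ is a sum of a Poisson$(x)$ number of standard exponentials, so it has mean $x$ and variance $2x$. The map $\Phi$ is nondecreasing, and $\Phi(x)$ has a strictly positive density on $(0,\infty)$. Also
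$$\mathbb E e^{-\Phi(x)/t}=\frac t{t+\delta}\,e^{-x/(t+1)}\qquad(\operatorname{Re}t>0), \tag{5}$$
and $\gamma=\mathbb Ee^{-M}>0$.

Let $f$ be the density of $S$, let $G$ be its distribution function, and let $F=1-G$. Put
$$w=bF^{b-1},\qquad m=wf,\qquad P\varphi(x)=\mathbb E\varphi(\Phi(x)),\qquad K\varphi=P(w\varphi).$$
Then $m$ is the density of $M$, and (4) gives
$$\int m\,P\varphi=\int f\varphi,\qquad \int m\,K\varphi=\int m\varphi. \tag{6}$$

**Lemma 3.** The density $f$ is log-concave and $f(0)=\gamma/\delta$. In particular $S$ and $M$ have all moments, and $f/F$ is nondecreasing.

*Proof.* The variable $\delta\mathcal E$ is distributed as a sum of $1+B$ standard exponentials, where $\mathbb P(B=j)=\delta^{-1}(1-\delta^{-1})^j$. Hence
$$f(x)=e^{-x}\sum_{j\ge0} q_jx^j/j!,$$
where $q$ is the law of $B+\mathrm{Poisson}(M)$. In particular $f(0)=q_0=\gamma/\delta$. We use two facts.

(a) If $q$ is log-concave and $q_0>0$, then $\sum q_jx^j/j!$ is log-concave in $x$. Indeed, its logarithmic derivative is the mean of the nonincreasing sequence $q_{j+1}/q_j$ under the law proportional to $q_jx^j/j!$. This law increases stochastically with $x$.

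(b) If $g$ is integrable and log-concave on $[0,\infty)$, then the sequence $\frac1{j!}\int x^jg(x)\,dx$ is log-concave [KPB].

Let $M^{(n)}$ be the time spent at $\rho$ before reaching level $n$. Then $M^{(0)}=0$ and $M^{(n)}\uparrow M$. As in (4), $M^{(n+1)}$ is the minimum of $b$ independent copies of $\Phi(M^{(n)})$. Let $q^{(n)}$ be the law of $B+\mathrm{Poisson}(M^{(n)})$, which is log-concave for $n=0$.

Suppose $q^{(n)}$ is log-concave. By (a), $\Phi(M^{(n)})$ has a log-concave density, hence a log-concave tail. So $M^{(n+1)}$ has a log-concave density. By (b), the law of $\mathrm{Poisson}(M^{(n+1)})$ is log-concave. Convolution preserves log-concavity, so $q^{(n+1)}$ is log-concave. Letting $n\to\infty$ shows that $q$ is log-concave, and (a) finishes the proof. ∎

**Lemma 4.** For $n\ge0$ and $x\ge0$,
$$\sum_{|u|=n}\mathbb P(L_u>x)=F(x)^b\,K^n1(x).$$

*Proof.* Let $u=u_0,u_1,\dots,u_n=\rho$ be the path to the root. Put $x_0=x$ and $x_j=\Phi_{u_{j-1}}(x_{j-1})$. Consider the walk confined to this path and $\bar\rho$. When it is at $u$ with local time $x$, its local time at $u_j$ is $x_j$.

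The true walk follows the confined walk, with side excursions inserted, until its first infinite side excursion. So, almost surely, $L_u>x$ if and only if $S_{u'}>x_j$ for every $0\le j\le n$ and every child $u'$ of $u_j$ off the path. These $S_{u'}$ are independent of each other and of $(x_j)$. Thus
$$\mathbb P(L_u>x)=F(x)^b\,\mathbb E\prod_{j=1}^nF(x_j)^{b-1}.$$
Now sum over the $b^n$ vertices $u$. ∎

**Lemma 5 (comparison).** Let $\varphi$ be bounded and measurable.

1. If $K\varphi\le\varphi$ on $[0,x_0]$ and $\varphi\ge0$ on $(x_0,\infty)$, then $\varphi\ge0$ everywhere.
2. If $K\varphi=\varphi$ and $\int m\varphi=0$, then $\varphi=0$.

*Proof.* In both cases $\varphi^-\le K\varphi^-$, and by (6) equality holds almost everywhere. In both cases $\varphi^-$ also vanishes on a set of positive measure. So $K\varphi^-$ vanishes somewhere. Since $K$ has a positive density, $\varphi^-=0$ almost everywhere, and then $\varphi^-\le K\varphi^-=0$ everywhere. In case 2, apply this to $-\varphi$ as well. ∎

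**Proposition 6 (speed formula).** There is a unique bounded $h$ with $Kh=h$ and $\int mh=1$. It is positive and nonincreasing, and
$$\frac1v=1+2\int F^bh. \tag{7}$$

*Proof.* Let $\Pi_n$ be the number of vertices visited at level $n$, and $D_n$ the number of jumps from level $n$ to level $n-1$. Jumps to the parent occur at rate one, so Lemma 4 gives
$$\mathbb E\Pi_n=K^n1(0),\qquad \mathbb ED_n=\int F^bK^n1.$$

We bound these variables by the geometric-trials argument of [CS]. The number of jumps from $u$ to its parent is at most $R_u=\#(\mathcal D_u\cap[0,M_u])$. This variable has all moments, and $\mathbb P(R_u=0)=\gamma$. It depends only on clocks that are unused before the first visit to $u$.

List the visited vertices of level $n$ in order of discovery. Their values $R_u$ form an initial segment of an i.i.d. sequence. After a vertex with $R_u=0$, no further vertex of that level is discovered. Therefore $\mathbb E\Pi_n\le1/\gamma$ and $\sup_n\mathbb ED_n^2<\infty$.

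The functions $n^{-1}\sum_{j=1}^nK^j1$ are thus nonincreasing and bounded by $1/\gamma$. By Helly's theorem, a subsequence converges pointwise to some $h$. Bounded convergence and (6) give $Kh=h$ and $\int mh=1$, whence $h>0$. Lemma 5 gives uniqueness.

The total number of steps along edges between levels $0$ and $n$ is $n+2\sum_{j=1}^nD_j$. Divided by $n$, it tends to $1/v$ almost surely and is bounded in $L^2$. Taking expectations along the subsequence gives (7). ∎

## 3. Proof of Theorem 1, and two identities

*Proof of Theorem 1.* By Lemma 3, the function $F^b/m=F/(bf)$ is nonincreasing and equals $\delta/(b\gamma)$ at $0$. Hence $\int F^bh\le\delta/(b\gamma)$, and (7) gives the lower bound.

Both $F^b/m$ and $h$ are nonincreasing. Chebyshev's association inequality for the density $m$ gives
$$\int F^bh\ge\int F^b=\mathbb EM.$$
Since $\log F$ is concave and vanishes at $0$, we have $F(x)^b\ge F(bx)$. Thus $b\,\mathbb EM\ge\mathbb ES=\delta+\mathbb EM$, that is, $\mathbb EM\ge\delta/(b-1)$. Now (7) gives the upper bound. ∎

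From now on $b$ is fixed and $\mu$ is the median of $S$. The letters $c,C$ denote positive constants independent of $\delta$.

**Lemma 7.** We have
$$\int F^bh=\frac{\delta-1}{b-1}\,h(0)+O(\mu+1).$$

*Proof.* For $\varphi\ge0$ put $\tilde\varphi(y)=\int_y^\infty\varphi$. Then
$$\int_x^\infty P\varphi=P\varphi(x)+P\tilde\varphi(x).$$
Indeed, for fixed $x$ each side integrates $\varphi$ against a positive measure, and by (5) the two measures have the same Laplace transform.

Take $\varphi=wh$, which is integrable. First set $x=0$, using $P\tilde\varphi(0)=\int\varphi-\delta P\varphi(0)$. Then, instead, integrate in $x$ against $m$, using (6). This gives
$$\int(w-1)h=(\delta-1)h(0),\qquad \int(1-F^b-wG)\,h=1. \tag{8}$$

The factor $1-F^b-wG$ is the probability that a Binomial$(b,G)$ variable is at least $2$. It is at least $G^2$, so $\int G^2h\le1$. Also $G(x)h(x)\le\int_0^xmh\le1$. Splitting at $\mu$ gives $\int Gh\le\mu+2$. Since $|w-1-(b-1)F^b|\le CG$, the first identity in (8) proves the lemma. ∎

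It remains to find $\mu$ and $h(0)$.

## 4. An explicit solution of $bPH=H$

Well below the median, $w$ is close to $b$, so $h$ nearly solves $bPh=h$. We now construct an exact solution. Let $\delta$ be large, and put
$$\tau=\frac1\theta,\qquad \chi=\frac1{2\theta(1+\theta)},\qquad z=\chi\delta^2+\tau d_b\delta^{4/3},\qquad \alpha=\tau\,\frac{5p^2-7p-4}{6(2-p)},$$
$$N=\delta^{1/3}\Big(\frac A{d_b}\Big)^2\frac{\operatorname{Ai}'(-A)}{\sqrt p}\Big(\frac{e(1-p)}\delta\Big)^{\delta}e^{-p\delta-d_b\delta^{1/3}}.$$
With $W(t)=b^t\,\Gamma(t)/\Gamma(t+\delta)$, define
$$H(x)=\frac1{2\pi iN}\int W(t)e^{-x/t}\,dt,\qquad J(x)=\frac1{2\pi iN}\int\Big(\frac t\delta-\tau\Big)W(t)e^{-x/t}\,dt.$$
The integrals run upwards along any vertical line in $\operatorname{Re}t>0$. Since $W(t)=O(|t|^{-\delta})$ at infinity in vertical strips, the choice of line does not matter. Both functions are real and bounded on $[0,\infty)$.

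By (5), the operator $bP$ maps $W(t)e^{-x/t}$ to $W(t+1)e^{-x/(t+1)}$. Hence
$$bPH=H,\qquad bPJ=J-H/\delta. \tag{9}$$

The function $\Gamma(t)\Gamma(\delta)/\Gamma(t+\delta)$ is the Laplace transform of $r\mapsto(1-e^{-r})^{\delta-1}$. Inversion at $r=\log b$ gives $NH(0)=(1-1/b)^{\delta-1}/\Gamma(\delta)$. By Stirling's formula,
$$\frac1{H(0)}\sim\frac{b-1}b\sqrt{\frac{2\pi}p}\Big(\frac A{d_b}\Big)^2\operatorname{Ai}'(-A)\;\delta^{-1/6}e^{-c_b\delta-d_b\delta^{1/3}}. \tag{10}$$

**Lemma 8.** Write $x=z+\delta y$, and let $\delta\to\infty$.

1. For every $R$, uniformly in $y\ge-R$, we have $H(x)\to(\alpha-y)e^{-\theta y}$ and $J(x)\to-\tau^2e^{-\theta y}$.
2. For $0\le x\le z$, we have $|H(x)|\le C(1+|y|)e^{\theta|y|}$ and $|J(x)|\le Ce^{\theta|y|}$.
3. There is a constant $T_0$ such that $H\ge1$ on $[0,z-T_0\delta]$ for all large $\delta$.

*Proof.* **The phase.** Substitute $t=\delta\zeta$, and put
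$$\nu(d\zeta)=\frac{\delta}{2\pi iN}W(\delta\zeta)e^{-z/(\delta\zeta)}\,d\zeta.$$
Then
$$H(x)=\int e^{-y/\zeta}\,\nu(d\zeta),\qquad J(x)=\int(\zeta-\tau)e^{-y/\zeta}\,\nu(d\zeta).$$
Let $\varepsilon=\tau(A/d_b)\delta^{-1/3}$ and
$$\psi(\zeta)=\zeta\log b+\zeta\log\zeta-(\zeta+1)\log(\zeta+1)-\chi/\zeta.$$
Direct differentiation gives
$$\psi(\tau)=\log(1-p)-p,\qquad \psi'(\tau)=\psi''(\tau)=0,$$
$$\tau^3\psi'''(\tau)=p(2-p),\qquad \tau^4\psi''''(\tau)=2p(p^2+p-5).$$
In particular $\delta\varepsilon^3\psi'''(\tau)=2$. By Stirling's formula, uniformly in $\operatorname{Re}\zeta\ge\tau$,
$$\nu(d\zeta)=\frac{\tau^2(1+O(1/\delta))}{\varepsilon^2\operatorname{Ai}'(-A)}\sqrt{p(1+1/\zeta)}\;e^{\delta(\psi(\zeta)-\psi(\tau))-\tau d_b\delta^{1/3}(1/\zeta-\theta)}\,\frac{d\zeta}{2\pi i}. \tag{11}$$

**The contour.** Fix a small $r>0$. Deform the line to the contour whose upper half runs straight from $\tau$ to $\tau+re^{i\pi/3}$ and then vertically upwards. The lower half is its mirror image.

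For $\operatorname{Re}\zeta\ge\tau$ and $\operatorname{Im}\zeta>0$, bounding an angle below by its sine gives
$$\operatorname{Im}\psi'(\zeta)=\arg\frac\zeta{\zeta+1}+\chi\operatorname{Im}\zeta^{-2}\ \ge\ \frac{\operatorname{Im}\zeta}{|\zeta|^3}\Big(\frac{|\zeta|^2}{1+|\zeta|}-2\chi\Big)>0,$$
because $2\chi=\tau^2/(1+\tau)$. So $\operatorname{Re}\psi$ decreases along the upper vertical part. It starts strictly below $\psi(\tau)$, since $\psi'''(\tau)>0$ and $r$ is small. It equals $-\log|\zeta|+O(1)$ at infinity. Hence the vertical parts contribute $O(e^{-c\delta})$ to $\int(1+|\zeta|^2)\,|\nu|$.

On the slanted parts put $\zeta=\tau+\varepsilon\omega$, so that $\omega^3=-|\omega|^3$. Since $r$ is small, Taylor expansion in (11) gives
$$\nu(d\zeta)=\frac{\tau^2}{\varepsilon\operatorname{Ai}'(-A)}\Big[e^{\omega^3/3+A\omega}\big(1+\varepsilon\Lambda(\omega)\big)+O\big(\varepsilon^2e^{-c|\omega|^3}\big)\Big]\frac{d\omega}{2\pi i}, \tag{12}$$
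where
$$\Lambda(\omega)=\theta\Big(\frac{p^2+p-5}{6(2-p)}\,\omega^4-A\omega^2-\frac{1-p}2\,\omega\Big).$$
Along the two infinite rays, $\frac1{2\pi i}\int \omega^je^{\omega^3/3-a\omega}d\omega=(-1)^j\operatorname{Ai}^{(j)}(a)$. At $a=-A$ and for $j=0,1,2,4$, this equals $\operatorname{Ai}'(-A)$ times $0,-1,0,2$ respectively. Therefore
$$\int\nu\to\alpha,\qquad\int(\zeta-\tau)\,\nu\to-\tau^2,\qquad\int|\zeta-\tau|^j\,|\nu|=O(\varepsilon^{j-1})\quad(j=1,2). \tag{13}$$

**Parts 1 and 2.** For $y\ge-R$, the functions $\zeta\mapsto e^{-y/\zeta}$ are analytic and uniformly bounded on $\operatorname{Re}\zeta\ge\tau/2$. By Cauchy's estimates, on the contour and uniformly in such $y$,
$$e^{-y/\zeta}=e^{-\theta y}+\theta^2(\zeta-\tau)\,ye^{-\theta y}+O(|\zeta-\tau|^2).$$
With (13), this proves part 1.

On the contour $\operatorname{Re}(1/\zeta)\le\theta$. So for $y\le0$,
$$|e^{-y/\zeta}|\le e^{\theta|y|},\qquad |e^{-y/\zeta}-e^{-\theta y}|\le\theta^2|\zeta-\tau|\,|y|\,e^{\theta|y|}.$$
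With (13), this proves part 2.

**Part 3.** Put $x_1=\chi\delta^2$. For $x\in[x_1,z]$ we have $\theta^2\varepsilon|y|\le A$. On the slanted parts, $e^{-y(1/\zeta-\theta)}=e^{\theta^2\varepsilon y\omega}+O(\varepsilon|\omega|^2)$, since both exponents have nonpositive real part. So (12) gives
$$e^{\theta y}H(x)=\frac{\tau^2\operatorname{Ai}(-A+\theta^2\varepsilon|y|)}{\varepsilon\operatorname{Ai}'(-A)}+O(1)\ \ge\ c|y|-C.$$
Here we used that $-A$ is the largest zero of $\operatorname{Ai}$ and is simple. Hence $H\ge1$ on $[x_1,z-T_0\delta]$ for a large constant $T_0$.

To extend this to $[0,x_1]$, let $\varphi=(H-1)1_{[0,z-T_0\delta]}$. By part 1, $\varphi\le H-1+C1_{(z-T_0\delta,\infty)}$. So on $[0,x_1]$, for large $\delta$,
$$bP\varphi\le\varphi-(b-1)+bC\,\mathbb P\big(\Phi(x_1)>z-T_0\delta\big)\le\varphi.$$
The last step uses Chebyshev's inequality and $z-x_1\asymp\delta^{4/3}$. Thus $\varphi^-$ is supported in $[0,x_1]$ and satisfies $\varphi^-\le bP\varphi^-$.

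On the other hand, by (5), the function $e_*(x)=e^{-\theta x/\delta}$ satisfies $bPe_*\le\lambda e_*$ on $[0,x_1]$, where
$$\lambda=\frac b{1+\theta}\,e^{\chi\theta^2\delta/(\delta+\theta)}<1.$$
So $\sup(\varphi^-/e_*)\le\lambda\sup(\varphi^-/e_*)$, which forces $\varphi\ge0$. ∎

## 5. Comparing $h$ with solutions of $bP\varphi=\varphi$

By (3), we can fix $\beta$ with $\theta/2<\beta<b-1$.

**Lemma 9.**

1. $\mathbb E|S-\mu|\le2\delta$.
2. There is $\eta_0>0$, independent of $\delta$, such that if $G(x_0)\le\eta_0$, then $G(x)\le CG(x_0)e^{-\beta(x_0-x)/\delta}$ for $0\le x\le x_0$.

*Proof.* With $S'$ an independent copy of $S$,
$$\mathbb E|S-\mu|\le\mathbb E|S-S'|=2\big(\mathbb ES-\mathbb E\min(S,S')\big)\le2(\mathbb ES-\mathbb EM)=2\delta.$$

For part 2, let $I(x)=\int_0^xG=\mathbb E(x-S)^+$. For real $t$ we have $\mathbb E(t-\delta\mathcal E)^++\delta\,\mathbb P(\delta\mathcal E\le t)=t^+$. By (4) and Jensen's inequality,
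$$I(x)+\delta G(x)=\mathbb E(x-Q(M))^+\ge\mathbb E(x-M)^+=\int_0^x(1-F^b).$$
Choose $\eta_0$ so that $(b-1)(1-\eta_0)^{b-1}\ge\beta$. Then for $x\le x_0$,
$$\delta I'(x)=\delta G(x)\ge\int_0^xG\,(F+\dots+F^{b-1})\ge\beta I(x).$$
Hence $I(x)\le I(x_0)e^{-\beta(x_0-x)/\delta}$ and $I(x_0)\le\delta G(x_0)/\beta$. If $x\le x_0-\delta$, conclude using $G(x)\le I(x+\delta)/\delta$. Otherwise use $G(x)\le G(x_0)$. ∎

Let
$$\xi=\mathcal E+\sqrt{2\chi}\,\mathcal N,$$
where $\mathcal N$ is standard normal and independent of $\mathcal E$. By the central limit theorem,
$$(\Phi(x)-x)/\delta\Rightarrow\xi\qquad\text{when }\delta\to\infty\text{ and }x/\delta^2\to\chi. \tag{14}$$
The definitions of $\theta$ and $\chi$ say that
$$b\,\mathbb Ee^{-\theta\xi}=1,\qquad\mathbb E\,\xi e^{-\theta\xi}=0. \tag{15}$$

**Lemma 10.** Let $\delta\to\infty$ along a sequence. Let $x_0=x_0(\delta)$ satisfy $x_0/\delta^2\to\chi$ and $(\mu-x_0)/\delta\to\infty$. Use the coordinate $s=(x-x_0)/\delta$, and put $g=h/h(x_0)$.

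1. For every $R$, we have $g\to e^{-\theta s}$ uniformly in $s\ge-R$.
2. Suppose $\varphi=\varphi_\delta$ satisfies $bP\varphi=\varphi$ and $|\varphi|\le C(1+e^{-2\beta s})$. Suppose also that $\varphi\le\lambda e^{-\theta s}+o(1)$ uniformly in $s\ge0$, for a fixed real $\lambda$. Then $\varphi\le(\lambda+o(1))g$ uniformly in $x\in[0,x_0]$.

*Proof.* By Lemma 9(1), $G\to0$ and $w\to b$ uniformly on $s\le R$, for every $R$.

**Part 1.** By Helly's theorem, every subsequence has a further subsequence along which $g$ converges pointwise in $s$. The limit $g_\infty:\mathbb R\to[0,\infty]$ is nonincreasing, and $g_\infty(0)=1$. Since $Kg=g$ and $\xi$ has a density, (14) and Fatou's lemma give
$$b\,\mathbb Eg_\infty(s+\xi)\le g_\infty(s).$$
Taking $s=0$ shows that $g_\infty$ is finite everywhere.

Thus $e^{\theta s}g_\infty(s)$ is nonnegative and superharmonic for the random walk with step law $be^{-\theta t}\,\mathbb P(\xi\in dt)$. By (15) this is a centred probability law, and it has a positive density. So the walk visits every interval infinitely often. By supermartingale convergence, $e^{\theta s}g_\infty(s)$ has the same value at all its continuity points. Monotonicity now gives $g_\infty(s)=e^{-\theta s}$ for all $s$, and also gives the uniformity.

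**Part 2.** Let $V=e^{-\beta s}$, which is bounded on $x\ge0$ for each $\delta$. Put $2\eta=b/(1+\beta)-1>0$. By (5),
$$(1+2\eta)V\le bPV\le CV\qquad\text{on }s\le0.$$
By Lemma 9(2), $b-w\le b^2G\le o(1)e^{\beta s}$ on $s\le0$. So for all $x\ge0$,
$$(b-w)(|\varphi|+V)\le o(1)V+C(b-w).$$
On $s\le0$ we have $V\ge1$, and by monotonicity $P(b-w)\le P(b-w)(x_0)=o(1)$. Therefore, uniformly on $s\le0$,
$$|K\varphi-\varphi|\le o(1)V,\qquad KV\ge(1+2\eta-o(1))V. \tag{16}$$

Fix $t>0$. Choose $R>0$ with $e^{-\beta R}\le\eta/(2b)$, put $a=te^{-\theta R}$, and let
$$U=(\lambda+t)g-\varphi-aV.$$
For large $\delta$, (16) gives $KU\le U-a\eta$ on $s\le0$.

On $s\ge0$, part 1 and the hypothesis give $U\ge te^{-\theta s}-ae^{-\beta s}-o(1)$. The function $te^{-\theta s}-ae^{-\beta s}$ is nonnegative on $[0,R]$ and is at least $-a\eta/(2b)$ on $[R,\infty)$. So $U\ge-a\eta/b$ on $s\ge0$ for large $\delta$.

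Since $K1\le b$, Lemma 5(1) applies to $U+(a\eta/b)1_{\{s>0\}}$. It gives $U\ge0$ on $s\le0$, so $\varphi\le(\lambda+t)g$ there. As $t>0$ was arbitrary, the claim follows. ∎

## 6. Proof of Theorem 2

Let $k=bf-m=(b-w)f$. Then $k\ge0$ and $\int k=b-1$. By (6) and (9),
$$\int kH=0,\qquad\int mH=-\delta\int kJ. \tag{17}$$

### Step 1: the median satisfies $\mu=z+O(\delta)$

By Lemma 8, $H\ge1$ on $[0,z-T_0\delta]$ and $H\ge-C$ elsewhere. Since $k\le bf$, the first identity in (17) gives
$$0\ge b-1-C\,F(z-T_0\delta).$$
So $F(z-T_0\delta)\ge c$. By Lemma 9(1) and Markov's inequality, $\mu\ge z-C\delta$.

Suppose that $(\mu-z)/\delta\to\infty$ along a sequence. Take $x_0=z+\alpha\delta$. By Lemma 8, $H\to-se^{-\theta(\alpha+s)}$ uniformly on $s\ge-1$. Since $2\beta>\theta$, Lemma 10(2) applies with $\varphi=H$ and $\lambda=0$. Together with Lemma 10(1), it gives $\limsup H\le0$ at $s=-1$. But the limit of $H$ there is positive. This contradiction shows that $\mu\le z+C\delta$.

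### Step 2: the asymptotics of $\int mH$

By Step 1 and Lemma 9(1), the variables $(S-z)/\delta$ are tight. By (4) and (14), every subsequential limit $Y$ satisfies
$$Y\overset d=\xi+\min(Y_1,\dots,Y_b), \tag{18}$$
where the $Y_i$ are copies of $Y$ and all variables on the right are independent.

We use the following case of [ABM, Theorem 1.1].

> Let $T_1,\dots,T_b$ be positive random variables with densities. Suppose that $\mathbb E\sum T_i^\theta=1$ and $\mathbb E\sum T_i^{a}>1$ for $0\le a<\theta$. Then there is a nonnegative variable $\mathcal W$ such that the nondegenerate survival functions solving $\phi(t)=\mathbb E\prod_i\phi(tT_i)$ are exactly the functions $\phi(t)=\mathbb E\exp(-\kappa\mathcal Wt^\theta)$, $\kappa>0$.

Take $T_i=e^{-\xi_i}$, with $\xi_i$ independent copies of $\xi$. The hypotheses hold by (15) and strict convexity. If $Y$ solves (18), the survival function of $\exp(\min_iY_i)$ is such a $\phi$. Hence the real-valued solution of (18) is unique in law up to translation.

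For a solution $Y$, define the positive measure
$$k_Y=b\,\mathrm{Law}(Y)-\mathrm{Law}\big(\min(Y_1,\dots,Y_b)\big).$$
Along a subsequence with limit $Y$, the image of $k(x)\,dx$ under $y=(x-z)/\delta$ converges weakly to $k_Y$. Apply Lemma 9(2) with $x_0=z-R\delta$, where $R$ is a large constant. This gives
$$\int_0^xk=bG(x)-1+F(x)^b\le\binom b2G(x)^2\le Ce^{2\beta y}.$$
Since $2\beta>\theta$, this bound and parts 1 and 2 of Lemma 8 let us pass to the limit in (17):
$$\int_{\mathbb R}(\alpha-y)e^{-\theta y}\,k_Y(dy)=0,\qquad\frac1\delta\int mH\to\tau^2\int_{\mathbb R}e^{-\theta y}\,k_Y(dy)\in(0,\infty).$$

Exactly one translate $Y_*$ of $Y$ satisfies $\int_{\mathbb R} ye^{-\theta y}k_{Y_*}(dy)=0$. By uniqueness, its law depends only on $b$. Define
$$I_b=\int_{\mathbb R}e^{-\theta y}\,k_{Y_*}(dy).$$
The first limiting relation says that $Y\overset d=Y_*+\alpha$. So the limit does not depend on the subsequence, and
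$$\int mH\sim\delta\,\tau^2e^{-\theta\alpha}I_b. \tag{19}$$

### Step 3: the asymptotics of $h(0)$

By Lemma 8(1), we can choose $T=T(\delta)\to\infty$ so slowly that $Te^{\theta T}=o(\delta)$ and
$$\sup_{y\ge-T}\big|H(z+\delta y)-(\alpha-y)e^{-\theta y}\big|\to0.$$
Take $x_0=z-T\delta$, which satisfies the hypotheses of Lemma 10 by Step 1. Then $H(x_0)\sim Te^{\theta T}$.

Let $\varphi=H/H(x_0)$. Then $\varphi\to e^{-\theta s}$ uniformly on $s\ge0$. By Lemma 8(2), on $s\le0$ we have
$$|\varphi|\le C(1+|s|)e^{\theta|s|}\le Ce^{-2\beta s}.$$
Apply Lemma 10(2) to $\varphi$ with $\lambda=1$, and to $-\varphi$ with $\lambda=-1$. This gives
$$\varphi=(1+o(1))\,g\qquad\text{uniformly on }[0,x_0].$$

On $(x_0,\infty)$, both $\varphi$ and $g$ are bounded uniformly in $\delta$. By (19) and the choice of $T$, we have $\int m\varphi\to\infty$. Hence $\int mg\sim\int m\varphi$. Since $h=g/\int mg$, evaluation at $x=0$ gives
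$$h(0)\sim\frac{H(0)}{\int mH}\sim\frac{H(0)}{\delta\,\tau^2e^{-\theta\alpha}I_b}. \tag{20}$$

### Step 4: conclusion

By (10), (20) and $c_b>0$, the value $h(0)$ grows exponentially in $\delta$. By Step 1, $\mu=O(\delta^2)$. So Proposition 6 and Lemma 7 give
$$v\sim\frac{b-1}{2\delta\,h(0)}\sim\frac{(b-1)\,\tau^2e^{-\theta\alpha}I_b}{2H(0)}.$$
Substituting (10) proves Theorem 2, with
$$C_b=\frac{(b-1)^2}{2b\,\theta^2}\sqrt{\frac{2\pi}p}\,\Big(\frac2{p(2-p)}\Big)^{2/3}\operatorname{Ai}'(-A)\,\exp\Big(\frac{4+7p-5p^2}{6(2-p)}\Big)\,I_b. \tag{21}$$
∎
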